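\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{Z}_{\geq 0}}
\def\Gm{\mathbb{G}_m}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\muhat{{\bm\mu}}
\def\lahat{{\bm\lambda}}
\def\xihat{{\bm\xi}}
\def\calF{\mathcal{F}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}
\def\calU{\mathcal{U}}
\def\calX{\mathcal{X}}
\def\calZ{\mathcal{Z}}
\def\gl{\mathfrak{gl}}
\def\fp{\mathfrak{p}}
\def\fu{\mathfrak{u}}
\def\GL{{\rm GL}}
\def\DT{{\rm DT}}
\def\St{{\rm St}}
\def\Rep{{\rm Rep}}
\def\Tr{{\rm Tr}}
\def\Log{{\rm Log}}
\def\pIC{\underline{\rm IC}}
\def\pC{\underline{\C}}
\def\git{/\!\!/}

\begin{document}

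\title{Unipotent multiplicities and quiver varieties:\\ a short proof of a theorem of Letellier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letellier realized the Kac polynomials and DT-invariants of a quiver as multiplicities of twisted unipotent characters. For an indivisible dimension vector, he computed all such multiplicities by the intersection cohomology of quiver varieties. We give a short proof of his theorem. It replaces unipotent characters by permutation characters of flag varieties, after which both sides count the same orbits, by one lemma on matrix algebras. No Fourier transform is used, and the only character values needed are those of the Steinberg character.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite quiver on the vertex set $I=\{1,\dots,r\}$, loops and multiple arrows allowed, and let $\v\in(\N)^r$ be non-zero. The Kac polynomial $A_\v(q)$ counts the absolutely indecomposable representations of $\Gamma$ of dimension $\v$ over $\F_q$, up to isomorphism \cite{kac}. The invariant $\DT_\v(q)$ of the double quiver $\overline\Gamma$ comes from the work of Kontsevich and Soibelman \cite{KS}, and is recalled in \S\ref{steinberg}. Both have non-negative coefficients. For $A_\v$ this is due to Crawley-Boevey and Van den Bergh \cite{CBV} when $\v$ is indivisible, and to Hausel, Letellier and Rodriguez-Villegas \cite{HLV3} in general. For $\DT_\v$ it is due to Efimov \cite{efimov}. In \cite{let}, Letellier found both polynomials in the decomposition of a single representation of $\GL_\v(\F_q)=\prod_i\GL_{v_i}(\F_q)$.

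Write $R_\v$ for the permutation character of this group on the set $\Rep_{\F_q}(\Gamma,\v)$ of representations of dimension $\v$. Let $\calP_\v$ be the set of tuples $\muhat=(\mu^1,\dots,\mu^r)$, where $\mu^i$ is a partition of $v_i$, and let $\muhat'$ be the tuple of dual partitions. The unipotent characters $\calU_\muhat$, $\muhat\in\calP_\v$, are labelled so that $\v^1=((v_1),\dots,(v_r))$ gives the trivial character and its dual gives the Steinberg character $\St_\v$. Put $n=\sum_iv_i$. When $n$ divides $q-1$, let $\alpha:\F_q^\times\to\C^\times$ be any character of order $n$, and put $1^\alpha(g)=\prod_i\alpha(\det g_i)$.

A vector $\xihat$ with $r$ coordinates in a field is \emph{generic} if $\xihat\cdot\v=0$ and $\xihat\cdot\w\neq0$ for all $0<\w<\v$. Here $0<\w<\v$ means that $\w\in(\N)^r$, $w_i\leq v_i$ for all $i$, and $\w\neq0,\v$. If $\v$ is indivisible, no such $\w$ is proportional to $\v$, so generic vectors exist in $\Z^r\subset\C^r$. Regard a generic $\xihat\in\C^r$ as a central element of $\gl_\v=\bigoplus_i\gl_{v_i}$. Let $\calO_\muhat\subset\gl_\v(\C)$ be the nilpotent orbit of Jordan type $\muhat$, put $C_\muhat=\xihat+\calO_\muhat$, and set
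$$
\calQ_{\overline C_\muhat}=\mu_\v^{-1}(\overline C_\muhat)\git\GL_\v,\qquad \calQ_\xihat=\mu_\v^{-1}(\xihat)\git\GL_\v,
$$
where $\mu_\v$ is the moment map on $\Rep_\C(\overline\Gamma,\v)$. We prove the following result, which is \cite[Theorem 1.1]{let}.

\begin{theorem}[Letellier]\label{main}
For every non-zero $\v$ and all $q$ and $\alpha$ as above,
\begin{equation}\label{mult}
A_\v(q)=\langle R_\v,1^\alpha\rangle,\qquad \DT_\v(q)=\langle R_\v,1^\alpha\otimes\St_\v\rangle .
\end{equation}
If $\v$ is indivisible and $\xihat\in\C^r$ is generic, then for every $\muhat\in\calP_\v$,
\begin{equation}\label{IH}
\langle R_\v,1^\alpha\otimes\calU_\muhat\rangle=q^{-\frac12\dim\calQ_{\overline C_{\muhat'}}}\sum_i\dim IH_c^{2i}(\calQ_{\overline C_{\muhat'}},\C)\,q^i,
\end{equation}
and moreover
\begin{align}
A_\v(q)&=q^{-\frac12\dim\calQ_\xihat}\sum_i\dim H_c^{2i}(\calQ_\xihat,\C)\,q^i,\label{corA}\\
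\DT_\v(q)&=q^{-\frac12\dim\calQ_{\overline C_{\v^1}}}\sum_i\dim H_c^{2i}(\calQ_{\overline C_{\v^1}},\C)\,q^i.\label{corDT}
\end{align}
For an empty variety the right-hand side is read as $0$.
\end{theorem}

The proof in \cite{let} treats one $\muhat$ at a time and sums over the types of conjugacy classes. It relies on Hua's formulas \cite{hua}, on Crawley-Boevey's theorems about quiver varieties, and on several results of \cite{let13}. These are an evaluation of generic character sums, the relation between unipotent characters and Fourier transforms of intersection complexes, a comparison with the quiver varieties of semisimple orbits, and an extension of Katz's theorem to intersection cohomology.

None of this is needed if all $\muhat$ are treated together. Multiply both sides of (\ref{IH}) by the invertible matrix of Kostka numbers. The left side becomes a multiplicity in the permutation character on pairs consisting of a representation and a flag. The right side becomes the shifted Poincar\'e polynomial of a non-singular variety. Each of the two counts the orbits of absolutely indecomposable pairs, for the same reason: such pairs are detected both by $\alpha\circ\det$ on automorphisms and by $\Tr(\xihat\,\cdot\,)$ on endomorphisms (Lemma \ref{key}). The formula for $\DT_\v$ in (\ref{mult}) follows by taking the logarithm of one Euler product.

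Apart from general facts on weights and perverse sheaves, we quote Kac's polynomiality theorem, two classical formulas on characters of $\GL_n(\F_q)$, King's moduli spaces, Katz's theorem, and the results of Borho and MacPherson on the nilpotent cone. Each is stated where it is used. No theorem on Kac polynomials as Betti numbers is assumed; in particular (\ref{corA}), the theorem of \cite{CBV}, is proved along the way.

\bigskip

The individual steps have precedents, and our contribution is to reduce the theorem to them. The stabilizer argument for the first formula in (\ref{mult}) is suggested in \cite[Remark 2.5]{let}. For comet-shaped quivers, multiplicities of characters induced from parabolic subgroups were identified with Kac polynomials in \cite[\S3.4]{HLV2}, where linear combinations of them are used to reach unipotent characters; see \cite{sco1} for the non-generic case. The untwisted Euler product appears in the proof of \cite[Theorem 2.2]{let}, and related twisted formulas in \cite[\S5.9]{sco2}. Our point count is that of \cite[Proposition 2.2.1]{CBV} with a flag added, and our one-parameter family also comes from \cite{CBV}. The purity lemma is a form of \cite[Theorem B.1]{HLV1}. We prove it by an argument on weights, as Dobrovolska, Ginzburg and Travkin do in \cite[\S10.2]{DGT}. The partial resolutions are those of \cite{let,let13}.

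\section{Kac polynomials and DT-invariants as multiplicities}

Let $\Omega$ be the set of arrows of $\Gamma$, and write $|\w|=\sum_iw_i$. Over a field $\K$, traces and determinants of elements of $\gl_\v$ are taken on $\K^\v=\bigoplus_i\K^{v_i}$. For $a\in\gl_\v$ and $x\in\Rep_\K(\Gamma,\v)$, let $[a,x]$ be the representation with component $a_jx_\gamma-x_\gamma a_i$ at the arrow $\gamma:i\to j$.

\subsection{A lemma on matrix algebras}

Call a finite-dimensional $\F_q$-algebra $E$ \emph{split local} if $E/{\rm rad}\,E=\F_q$. A representation over $\F_q$ is absolutely indecomposable exactly when its endomorphism algebra is split local.

\begin{lemma}\label{key}
Let $E\subset\gl_\v(\F_q)$ be an associative subalgebra containing $1$.

\noindent(i) If $\alpha$ has order $n$, then $E$ is split local if and only if $1^\alpha$ is trivial on $E^\times$.

\noindent(ii) If $\v$ is indivisible and $\xihat\in\F_q^r$ is generic, then $E$ is split local if and only if $\Tr(\xihat a)=0$ for all $a\in E$.
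\end{lemma}

\begin{proof}
Suppose that $E$ contains an idempotent $e\neq0,1$. Its image has a dimension vector $0<\w<\v$. Then $\Tr(\xihat e)=\xihat\cdot\w\neq0$, and $z\mapsto1^\alpha(ze+1-e)=\alpha(z)^{|\w|}$ is non-trivial on $\F_q^\times$. So all the conditions fail.

Otherwise $E$ is local, with residue field $\F_{q^d}$ for some $d$. The composition factors of the $E$-modules $\F_q^{v_i}$ are lines over $\F_{q^d}$. Hence $d$ divides every $v_i$, and $\det g=N(\bar g)^{n/d}$, where $\bar g$ is the residue of $g\in E^\times$ and $N$ is the norm to $\F_q$. As the norm is onto, $1^\alpha$ is trivial on $E^\times$ if and only if $\alpha^{n/d}=1$, that is, $d=1$. This gives (i). If $\v$ is indivisible, then $d=1$. Every $a\in E$ is then the sum of a scalar $c$ and a nilpotent element, so $\Tr(\xihat a)=c\,\xihat\cdot\v=0$. This gives (ii).
\end{proof}

\subsection{Flags and Kac polynomials}

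For $\lahat\in\calP_\v$, let $\calF_\lahat$ be the variety of tuples $F$ of flags
$$
\K^{v_i}=F^i_0\supset F^i_1\supset\cdots\supset F^i_{l_i}=0,\qquad \dim F^i_{j-1}/F^i_j=\lambda^i_j\qquad(i\in I).
$$
Let $\fp_F\subset\gl_\v$ be the algebra of elements preserving $F$. Its orthogonal for the trace form is $\fu_F=\{y\in\gl_\v\mid yF^i_{j-1}\subset F^i_j\text{ for all }i,j\}$. A \emph{pair} is an element $(x,F)$ of $\Rep_{\F_q}(\Gamma,\v)\times\calF_\lahat(\F_q)$, with no relation imposed between $x$ and $F$. Its stabilizer in $\GL_\v(\F_q)$ is the group of units of the algebra
$$
E(x,F)=\{a\in\fp_F\mid[a,x]=0\}.
$$
Let $A_\lahat(q)$ be the number of orbits of pairs for which $E(x,F)$ is split local. Thus $A_{\v^1}=A_\v$.

\begin{lemma}\label{poly}
The number $A_\lahat(q)$ is a polynomial in the prime power $q$.
\end{lemma}

\begin{proof}
Attach to each vertex $i$ a leg oriented towards $i$, carrying the dimensions of the non-zero proper subspaces $F^i_j$. Orbits of pairs correspond to isomorphism classes of representations of the new quiver whose leg maps are injective, and $E(x,F)$ is the endomorphism algebra. Injectivity is automatic for an indecomposable representation. Indeed, its restriction to a leg, with the vertex $i$ included, is a sum of interval modules. The intervals avoiding $i$ form a proper direct summand of the whole representation, so there are none, and the others have injective maps. Hence $A_\lahat(q)$ counts the absolutely indecomposable representations of a fixed quiver in a fixed dimension. Such a count is a polynomial in $q$ by Kac's theorem \cite{kac}.
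\end{proof}

Put $K_{\muhat\lahat}=\prod_iK_{\mu^i\lambda^i}$, where the Kostka number $K_{\mu\lambda}$ is the multiplicity of the irreducible character $\chi^\mu$ of the symmetric group in the permutation character on the cosets of the Young subgroup $\mathfrak S_\lambda$. The matrix $(K_{\muhat\lahat})$ is unitriangular for the dominance order, hence invertible. By \cite{steinberg}, the permutation character of $\GL_\v(\F_q)$ on $\calF_\lahat(\F_q)$ is
$$
\Pi_\lahat=\sum_\muhat K_{\muhat\lahat}\,\calU_\muhat .
$$

\begin{proposition}\label{left}
For every $\lahat\in\calP_\v$,
$$
A_\lahat(q)=\sum_\muhat K_{\muhat\lahat}\,\langle R_\v,1^\alpha\otimes\calU_\muhat\rangle .
$$
In particular $A_\v(q)=\langle R_\v,1^\alpha\rangle$.
\end{proposition}

\begin{proof}
Since $\Pi_\lahat$ is real valued, the right side is $\langle R_\v\otimes\Pi_\lahat,1^\alpha\rangle$, and $R_\v\otimes\Pi_\lahat$ is the permutation character on pairs. By Frobenius reciprocity, an orbit contributes $1$ if $1^\alpha$ is trivial on its stabilizer, and $0$ otherwise. Now apply Lemma \ref{key}(i). The last assertion is the case $\lahat=\v^1$.
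\end{proof}

\subsection{The Steinberg character}\label{steinberg}

For $\w\in(\N)^r$ put $\overline\gamma(\w)=\sum_iw_i^2-2\sum_{i\to j\in\Omega}w_iw_j$ and $T^\w=\prod_iT_i^{w_i}$, and let
$$
H(t;T)=\sum_\w h_\w(t)\,T^\w,\qquad h_\w(t)=\frac{(-1)^{|\w|}\,t^{-\frac12(\overline\gamma(\w)+|\w|)}}{\prod_i\prod_{k=1}^{w_i}(1-t^{-k})}.
$$
The plethystic logarithm $\Log\,H=\sum_{\w\neq0}L_\w(t)T^\w$ is determined by
\begin{equation}\label{Log}
\log H(t;T)=\sum_{m\geq1}\frac1m\sum_{\w\neq0}L_\w(t^m)\,T^{m\w},
\end{equation}
and by definition $\DT_\w(t)=(-1)^{|\w|}(t-1)L_\w(t)$. These rational functions can have poles only at $0$ and at roots of unity. At a prime power $q$ we have
\begin{equation}\label{h}
h_\w(q)=(-1)^{|\w|}\,q^{\sum_i\binom{w_i}2}\,\frac{|\Rep_{\F_q}(\Gamma,\w)|}{|\GL_\w(\F_q)|}.
\end{equation}

The character $\St_\w$ vanishes outside the semisimple elements. On a semisimple element $s$ with centralizer $\prod_j\GL_{k_j}(\F_{q^{d_j}})$ it is given by \cite[Corollary 9.3]{DM}
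\begin{equation}\label{St}
(-1)^{|\w|}\,\St_\w(s)=\prod_j(-1)^{k_j}q^{d_j\binom{k_j}2}.
\end{equation}

\begin{proposition}\label{DT}
We have $\DT_\v(q)=\langle R_\v,1^\alpha\otimes\St_\v\rangle$.
\end{proposition}

\begin{proof}
Keep $\alpha$ of order $n=|\v|$, but use it to define $1^\alpha$ on every $\GL_\w(\F_q)$. Consider
$$
S=\sum_\w(-1)^{|\w|}\langle R_\w,1^\alpha\otimes\St_\w\rangle\,T^\w
=\sum_\w\sum_{s}\frac{(-1)^{|\w|}\,\St_\w(s)\,R_\w(s)\,\overline\alpha(\det s)}{|C(s)|}\,T^\w,
$$
where $s$ runs over the semisimple classes of $\GL_\w(\F_q)$ and $C(s)$ is the centralizer.

For a Frobenius orbit $o\subset\overline\F_q^\times$, let $N(o)\in\F_q^\times$ be the product of its elements. The primary component of $s$ with eigenvalues in $o$ is an $I$-graded vector space over $\F_{q^{|o|}}$, of some dimension $\w_o$. The classes $s$, for all $\w$ together, correspond to the finitely supported families $(\w_o)$, with $\w=\sum_o|o|\,\w_o$. A linear map commutes with $s$ if and only if it preserves each component and is $\F_{q^{|o|}}$-linear on it. Therefore
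$$
C(s)=\prod_o\GL_{\w_o}(\F_{q^{|o|}}),\qquad R_\w(s)=\prod_o|\Rep_{\F_{q^{|o|}}}(\Gamma,\w_o)|,\qquad\det s=\prod_oN(o)^{|\w_o|}.
$$
With (\ref{h}) and (\ref{St}), this gives
$$
S=\prod_o\ \sum_\w h_\w(q^{|o|})\,\overline\alpha(N(o))^{|\w|}\,T^{|o|\w}.
$$
Take logarithms using (\ref{Log}), and collect the terms with $m|o|=k$. The orbits whose size divides $k$ partition $\F_{q^k}^\times$. Each $z\in o$ has norm $N_k(z)=N(o)^m$ from $\F_{q^k}$ to $\F_q$, and $1/m=|o|/k$. Hence
$$
\log S=\sum_{k\geq1}\frac1k\sum_{\w\neq0}L_\w(q^k)\,T^{k\w}\sum_{z\in\F_{q^k}^\times}\overline\alpha(N_k(z))^{|\w|}.
$$
The last sum is $q^k-1$ if $n$ divides $|\w|$, and $0$ otherwise. So $\log S$ has no terms of total degree less than $n$, and its part of degree $n$ is $(q-1)\sum_{|\w|=n}L_\w(q)T^\w$. Consequently $S$ has the same part of degree $n$. Comparing coefficients of $T^\v$ proves the proposition.
\end{proof}

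This completes the proof of (\ref{mult}).

\section{The cohomology of the quiver varieties}

From now on $\v$ is indivisible and $\xihat\in\C^r$ is generic. Varieties are complex unless a finite field is mentioned, and cohomology has coefficients in $\C$. For an equidimensional variety $X$, let $\pIC_X$ be its intersection complex, shifted so as to be perverse, and put
$$
P_c(X;t)=\sum_i\dim IH_c^{2i}(X)\,t^i .
$$
When $X$ is non-singular we write $\pC$ for $\pIC_X=\C[\dim X]$. We abbreviate $\calQ_{\overline C_\muhat}$ to $\calQ_\muhat$, and denote by $\calN=\overline\calO_{\v^1}$ the nilpotent cone of $\gl_\v$.

\subsection{The moment map}\label{moment}

Put $V=\Rep_\C(\Gamma,\v)$. The pairing $(x,x^*)=\sum_{\gamma\in\Omega}\Tr(x_\gamma x^*_\gamma)$ identifies $W=\Rep_\C(\overline\Gamma,\v)$ with $V\oplus V^*$. The moment map $\mu_\v(x,x^*)=\sum_{\gamma\in\Omega}[x_\gamma,x^*_\gamma]$ takes values in the trace zero part $\gl_\v^0$ of $\gl_\v$. Over any field it satisfies
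\begin{equation}\label{mom}
\Tr\big(a\,\mu_\v(x,x^*)\big)=([a,x],x^*)\qquad(a\in\gl_\v).
\end{equation}

Choose a generic $\theta\in\Z^r$. Let $W^s\subset W$ be the open set of $\theta$-stable representations, those whose non-zero proper subrepresentations have dimension vectors $\w$ with $\theta\cdot\w>0$. They have only scalar endomorphisms, and since $\theta$ is generic, stability coincides with semistability. By King \cite{king}, there is a geometric quotient $M$ of $W^s$ by $G=\GL_\v/\Gm$, projective over $W\git G$. The action on $W^s$ is free, so $W^s\to M$ is a principal $G$-bundle \cite{luna}.

This bundle is locally trivial in the Zariski topology. Indeed, as $\v$ is indivisible, some product of integer powers of the $\det g_i$ restricts to the identity of $\Gm$. Thus $\GL_\v\simeq\Gm\times G$, and principal $\GL_\v$-bundles are Zariski locally trivial. All quotients by $G$ below are closed subvarieties of bundles over $M$ associated with $W^s$.

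\begin{lemma}\label{smooth}
The map $\mu_\v:W^s\to\gl_\v^0$ is smooth, and $\mu_\v^{-1}(\xihat+\calN)\subset W^s$.
\end{lemma}

\begin{proof}
By (\ref{mom}), an element $a\in\gl_\v$ is orthogonal to the image of the differential of $\mu_\v$ at $\rho\in W$ if and only if it is an endomorphism of $\rho$. For $\rho\in W^s$ the image is therefore $\gl_\v^0$.

Suppose that $\mu_\v(\rho)\in\xihat+\calN$. On a subrepresentation of dimension $\w$, the trace of $\mu_\v(\rho)$ is $\xihat\cdot\w$. It is also $0$, being the trace of a sum of commutators. So $\rho$ is simple, and hence stable.
\end{proof}

It follows that $\mu_\v^{-1}(\overline C_\muhat)$ is a principal $G$-bundle over a closed subvariety of $M$. This subvariety is $\calQ_\muhat$, by uniqueness of categorical quotients. Put $Y=\mu_\v^{-1}(\xihat+\calN)$ and $\calQ=\calQ_{\v^1}$. We obtain two smooth maps
\begin{equation}\label{roof}
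\calQ\ \stackrel{p}{\longleftarrow}\ Y\ \stackrel{\phi}{\longrightarrow}\ \calN,\qquad\phi=\mu_\v-\xihat,\qquad p^{-1}(\calQ_\muhat)=\phi^{-1}(\overline\calO_\muhat),
\end{equation}
of relative dimensions $\dim G$ and $\dim W-\dim G$ respectively.

Recall that $T^*\calF_\lahat=\{(y,F)\mid y\in\fu_F\}$, and let $\pi:T^*\calF_\lahat\to\calN$ be the first projection. Define
$$
Z_\lahat=Y\times_\calN T^*\calF_\lahat=\{(\rho,F)\in W\times\calF_\lahat\mid\mu_\v(\rho)-\xihat\in\fu_F\},\qquad X_\lahat=Z_\lahat/G,
$$
and put $d_\lahat=\dim V-\dim\fp_F+1$ for $F\in\calF_\lahat$. Since $\phi$ is smooth, $X_\lahat$ is non-singular. Since $\dim\calO_{\lahat'}=\dim T^*\calF_\lahat=2(\dim\gl_\v-\dim\fp_F)$, each of $X_\lahat$ and $\calQ_{\lahat'}$ is empty or of pure dimension $2d_\lahat$.

\subsection{Purity}

We use the following properties of Deligne's weight filtration \cite{deligne}. The weights of $H^i_c$ are always $\leq i$, and those of $H^i$ are $\geq i$ for a non-singular variety. The filtration is compatible with Poincar\'e duality, the K\"unneth formula and the long exact sequence of a closed subvariety. Call $X$ \emph{pure} if each $H_c^i(X)$ has only the weight $i$.

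\begin{lemma}\label{weights}
Let $\calX$ be a non-singular variety with an action of $\C^\times$. Suppose that there is a proper equivariant map $h:\calX\to\C^N$, for a linear action on $\C^N$ with positive weights. Let $f:\calX\to\C$ be a smooth map such that $f(z\cdot y)=zf(y)$. Then $f^{-1}(1)$ is pure.
\end{lemma}

\begin{proof}
Put $\calX_c=f^{-1}(c)$, and let $D$ be either $\calX$ or $\calX_0$. The action of the reals $0<z\leq1$ shows that $D\cap h^{-1}(B)\subset D$ is a homotopy equivalence for every open ball $B$ centred at $0$. As $h$ is proper, restriction gives $H^i(D)\simeq H^i(D\cap h^{-1}(0))$. The left side has weights $\geq i$ because $D$ is non-singular. The right side has weights $\leq i$ because $D\cap h^{-1}(0)$ is complete. By Poincar\'e duality, $D$ is pure.

The action identifies $\calX\setminus\calX_0$ with $\calX_1\times\C^\times$, so there is an exact sequence
$$
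H_c^i(\calX_0)\longrightarrow H_c^{i+1}(\calX_1\times\C^\times)\longrightarrow H_c^{i+1}(\calX).
$$
Its middle term therefore has weights $\geq i$. That term contains $H_c^i(\calX_1)\otimes H_c^1(\C^\times)$, and $H^1_c(\C^\times)$ is a line of weight $0$. So the weights of $H_c^i(\calX_1)$ are $\geq i$, and hence equal to $i$.
\end{proof}

\begin{proposition}\label{pure}
The variety $X_\lahat$ is pure.
\end{proposition}

\begin{proof}
Let
$$
\calZ=\{(\rho,F,c)\in W^s\times\calF_\lahat\times\C\mid\mu_\v(\rho)-c^2\xihat\in\fu_F\},\qquad\calX=\calZ/G.
$$
The map $\calZ\to T^*\calF_\lahat\times\C$ is the base change of $\mu_\v:W^s\to\gl_\v^0$ along $(y,F,c)\mapsto y+c^2\xihat$, so it is smooth. Hence the coordinate $c$ defines a smooth map $f:\calX\to\C$, and $f^{-1}(1)=X_\lahat$ by Lemma \ref{smooth}. Since $\mu_\v$ is quadratic, $z\cdot(\rho,F,c)=(z\rho,F,zc)$ defines an action of $\C^\times$ on $\calX$. The equivariant maps $\calX\to M\times\C\to(W\git G)\times\C$ are proper. Homogeneous generators of $\C[W]^G$ embed the last space as a closed subvariety of some $\C^N$ with positive weights. Thus Lemma \ref{weights} applies.
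\end{proof}

\subsection{Counting points}

Let $e(X;t)=\sum_{i,k}(-1)^i\dim{\rm Gr}_kH_c^i(X)\,t^{k/2}$ be the weight polynomial. It is multiplicative in Zariski locally trivial fibrations. Katz's theorem \cite[Appendix]{HV} reads as follows. Suppose that $X$ has a separated model of finite type over a finitely generated ring $\Lambda\subset\C$, and that there is a polynomial $P$ such that the model has $P(q)$ points over $\F_q$ for every homomorphism from $\Lambda$ to a finite field $\F_q$. Then $e(X;t)=P(t)$.

\begin{proposition}\label{count}
We have $P_c(X_\lahat;t)=t^{d_\lahat}A_\lahat(t)$.
\end{proposition}

\begin{proof}
The equations of $Z_\lahat$ in $W\times\calF_\lahat$ define a model over the ring $\Lambda$ generated by the $\xi_i$ and the $(\xihat\cdot\w)^{-1}$, $0<\w<\v$. Under any homomorphism $\Lambda\to\F_q$, the vector $\xihat$ remains generic.

Fix a pair $(x,F)$ over $\F_q$, and put $E=E(x,F)$. By (\ref{mom}) and $\fu_F=\fp_F^\perp$, the point $(x,x^*,F)$ lies in $Z_\lahat$ if and only if
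$$
([a,x],x^*)=\Tr(\xihat a)\qquad\text{for all }a\in\fp_F .
$$
This prescribes the linear form $x^*$ on the image of the map $a\mapsto[a,x]$ from $\fp_F$, whose kernel is $E$. There is a solution if and only if $\Tr(\xihat a)=0$ for all $a\in E$. By Lemma \ref{key}(ii), this means that $E$ is split local. In that case the number of solutions is
$$
q^{\dim V-\dim\fp_F+\dim E}=q^{d_\lahat}\,q^{\dim E-1},
$$
while the stabilizer $E^\times$ of $(x,F)$ has order $(q-1)q^{\dim E-1}$. Summing over the orbits of pairs gives
$$
|Z_\lahat(\F_q)|=q^{d_\lahat}A_\lahat(q)\,\frac{|\GL_\v(\F_q)|}{q-1}.
$$
By Lemma \ref{poly}, Katz's theorem applies to $Z_\lahat$. Applying it also to $\GL_\v\simeq\Gm\times G$, we get $e(Z_\lahat;t)=t^{d_\lahat}A_\lahat(t)\,e(G;t)$. Hence $e(X_\lahat;t)=t^{d_\lahat}A_\lahat(t)$. By Proposition \ref{pure}, $e(X_\lahat;t)=\sum_i(-1)^i\dim H_c^i(X_\lahat)\,t^{i/2}$, and the result follows.
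\end{proof}

\subsection{Intersection cohomology and multiplicities}

We need two results of Borho and MacPherson \cite{BM}, applied to each factor $\gl_{v_i}$. First, $\calN$ is rationally smooth, that is, $\pIC_\calN=\C[\dim\calN]$. Second,
\begin{equation}\label{springer}
\pi_*\pC\simeq\bigoplus_{\muhat\in\calP_\v}\big(\pIC_{\overline\calO_{\muhat'}}\big)^{\oplus K_{\muhat\lahat}},
\end{equation}
where $\pi_*$ is the derived direct image from $T^*\calF_\lahat$. (For one factor, the multiplicity of the orbit of Jordan type $\nu$ is that of the sign character of $\mathfrak S_\lambda$ in $\chi^\nu$, which is $K_{\nu'\lambda}$.)

For a smooth map $g$ of relative dimension $k$, write $g^\dagger=g^*[k]$. This functor takes the intersection complex of a closed subvariety to that of its inverse image. If $g$ is surjective with connected fibres, then a complex is perverse if and only if its image under $g^\dagger$ is, and $g^\dagger$ is fully faithful on perverse sheaves \cite[4.2.4--4.2.6]{BBD}.

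\begin{proposition}\label{right}
For every $\lahat\in\calP_\v$,
$$
A_\lahat(t)=\sum_\muhat K_{\muhat\lahat}\,t^{-d_\muhat}P_c(\calQ_{\muhat'};t).
$$
\end{proposition}

\begin{proof}
Let $\sigma:X_\lahat\to\calQ$ be the proper map that forgets the flag. We have $Y\times_\calQ X_\lahat=Z_\lahat=Y\times_\calN T^*\calF_\lahat$. Proper base change, (\ref{springer}) and (\ref{roof}) give
$$
p^\dagger\sigma_*\pC\simeq\phi^\dagger\pi_*\pC\simeq p^\dagger\bigoplus_\muhat\big(\pIC_{\calQ_{\muhat'}}\big)^{\oplus K_{\muhat\lahat}}.
$$
Since $p$ is a principal bundle for a connected group, we may cancel $p^\dagger$. Taking cohomology with compact supports yields
$$
H_c^{k+2d_\lahat}(X_\lahat)\simeq\bigoplus_\muhat IH_c^{k+2d_\muhat}(\calQ_{\muhat'})^{\oplus K_{\muhat\lahat}}\qquad(k\in\Z).
$$
Thus the right side of the proposition is $t^{-d_\lahat}P_c(X_\lahat;t)$, which equals $A_\lahat(t)$ by Proposition \ref{count}.
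\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The formulas (\ref{mult}) were proved in Propositions \ref{left} and \ref{DT}. Compare Proposition \ref{left} with Proposition \ref{right} at $t=q$. Since $(K_{\muhat\lahat})$ is invertible,
$$
\langle R_\v,1^\alpha\otimes\calU_\muhat\rangle=q^{-d_\muhat}P_c(\calQ_{\muhat'};q)\qquad\text{for all }\muhat\in\calP_\v,
$$
which is (\ref{IH}).

By (\ref{roof}), the variety $\calQ_\xihat$ is non-singular, and $\calQ=\calQ_{\overline C_{\v^1}}$ is rationally smooth because $\calN$ is. For both of them, $IH_c^i=H_c^i$. So (\ref{corA}) and (\ref{corDT}) follow from (\ref{mult}) and the cases $\muhat=\v^1$ and $\muhat'=\v^1$ of (\ref{IH}). They hold for the infinitely many prime powers $q\equiv1\pmod n$, and hence identically in $q$.
\end{proof}

\end{document}
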